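\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Gp}{\operatorname{Gp}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Yang-Baxter solutions and Garside groups]{A short proof of the correspondence between set-theoretical solutions of the Yang-Baxter equation and a class of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chouraqui, the finite non-degenerate, involutive and braided set-theoretical solutions of the quantum Yang-Baxter equation correspond to the Garside monoids with a certain quadratic presentation. We give a short proof in which both directions come from one substitution on words.
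\end{abstract}
\maketitle

\section{Introduction}
The quantum Yang-Baxter equation $\mathcal R^{12}\mathcal R^{13}\mathcal R^{23}=\mathcal R^{23}\mathcal R^{13}\mathcal R^{12}$, for a linear operator $\mathcal R$ on $V\otimes V$, arose in statistical mechanics and led to quantum groups. Drinfeld \cite{drinfeld} asked for the solutions that permute $X\times X$, where $X$ is a basis of $V$. After composition with the flip, these become the permutations $S$ of $X\times X$ that satisfy the braid relation. Etingof, Schedler and Soloviev \cite{ess}, whose notation we follow, attached a structure group to every such pair $(X,S)$. Chouraqui \cite{ch08,ch10} characterized the finite non-degenerate involutive pairs among them by means of Garside theory.

The purpose of this paper is to give a simpler proof of her theorem.

\begin{thmA}[Chouraqui]
Let $X$ be a finite set with $n$ elements.

\noindent{\rm (i)} If $(X,S)$ is non-degenerate, involutive and braided, then its structure group is a Garside group.

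\noindent{\rm (ii)} Suppose that $\Mon\langle X\mid R\rangle$ is a Garside monoid and that:
\begin{itemize}
\item[(a)] $R$ consists of $n(n-1)/2$ relations;
\item[(b)] both sides of every relation have length $2$;
\item[(c)] no word occurs more than once in $R$.
\end{itemize}
Then $\Gp\langle X\mid R\rangle$ is the structure group of a non-degenerate, involutive and braided pair $(X,S)$.
\end{thmA}

The idea is to read one bijection $J$ on words in two ways. If $S$ is braided, then $J$ turns the defining relations into exchanges of adjacent letters. Divisibility becomes inclusion of multisets, and (i) follows. If instead the monoid is Garside, then the letters of $J(w)$ are exactly the generators that divide $w$ on the left. They therefore depend only on the element that $w$ represents, and for words of length $3$ this yields (ii). The only result we quote without proof is Ore's embedding theorem.

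Sections 2 and 3 contain the preliminaries on solutions and on Garside monoids. In Section 4 we prove (i). In Section 5 we prove (ii) and deduce the one-to-one correspondence.

We now compare with earlier work. The original proof \cite{ch08} obtains (i) from word reversing and the recognition criteria of \cite{deh02}, with a separate double induction for right cancellation. It obtains (ii) from the left and right cube conditions, by computing the three components of the braid relation. Dehornoy \cite{deh15} (see also \cite[Ch.~XIII]{foundations}) gave another proof, which passes to Rump's cycle sets \cite{rump05} and develops a calculus of iterated operations and their duals. Rump \cite{rump15} treats the subject through one-sided lattice-ordered groups, and Feingesicht \cite{feing} proves (i) with braces and monomial matrices. None of these tools is needed here.

Several ingredients are borrowed, although we prove them all. The map $J$, in mirror form, and Lemma \ref{lem:J} come from \cite[Props.~1.6, 1.7, 2.2]{ess}; $J$ is the guitar map of \cite{lv}. The bijection $\pi$ of Section 4 is the cocycle of \cite{ess}, or equivalently the $I$-structure of Gateva-Ivanova and Van den Bergh \cite{gv,jo}. Its link with divisibility is known; see \cite{gateva,deh15,feing}. The exclusion of a transposition in Section 5 adapts \cite[Lemma 8.8]{ch08}. Our contribution is the shorter route. It works with words in the monoid, so that $\pi$ is bijective by inspection and the Garside element is recognized by a count. Lemma \ref{lem:D} then makes the same map serve for the converse.

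\section{Set-theoretical solutions and the map $J$}
\subsection{Definitions}
Throughout, $X$ is a set of $n\geq 1$ \textbf{letters}, and $X^k$ is identified with the set of words of length $k$. For a map $S:X^2\to X^2$ we write
\[
S(xy)=g_x(y)\,f_y(x).
\]
The map $S^{i,i+1}$ applies $S$ to the letters in positions $i$ and $i+1$ of a word. The flip $xy\mapsto yx$ is denoted by $\alpha$.

\begin{defn}
The pair $(X,S)$ is \textbf{non-degenerate} if all the maps $g_x$ and $f_y$ are permutations of $X$, \textbf{involutive} if $S^2=\mathrm{id}$, and \textbf{braided} if $S^{12}S^{23}S^{12}=S^{23}S^{12}S^{23}$ on $X^3$. A pair with all three properties is called a \textbf{solution}. The \textbf{structure group} and the \textbf{structure monoid} of $(X,S)$ are generated by $X$ subject to the relations $xy=S(xy)$.
\end{defn}

\subsection{The map $J$}
Let $(X,S)$ be non-degenerate and involutive, but not necessarily braided. For a word $u=x_1\cdots x_k$, put $g_u=g_{x_1}\circ\cdots\circ g_{x_k}$ and
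\[
J(u)=x_1\;g_{x_1}(x_2)\;g_{x_1x_2}(x_3)\cdots g_{x_1\cdots x_{k-1}}(x_k).
\]
The map $J$ is a bijection of $X^k$ for every $k$, since the equation $J(u)=w$ can be solved uniquely for $x_1$, then for $x_2$, and so on. If permutations of $X$ act on words letter by letter, then the definition gives
\begin{equation}\label{eq:J}
J(uv)=J(u)\;g_u(J(v)).
\end{equation}

\begin{lem}\label{lem:J}
For a non-degenerate and involutive pair $(X,S)$, the following are equivalent:
\begin{itemize}
\item[(1)] $(X,S)$ is braided;
\item[(2)] $g_xg_y=g_zg_t$ whenever $S(xy)=zt$;
\item[(3)] $JS^{i,i+1}=\alpha^{i,i+1}J$ on $X^k$, for all $1\leq i<k$.
\end{itemize}
\end{lem}
\begin{proof}
(1)$\Rightarrow$(2). For any letter $c$, the word $S^{23}S^{12}S^{23}(xyc)$ begins with $g_xg_y(c)$, and $S^{12}S^{23}S^{12}(xyc)$ begins with $g_zg_t(c)$.

(2)$\Rightarrow$(3). Let $S(xy)=zt$. Then also $S(zt)=xy$, so $J(xy)=xz$ and $J(zt)=zx$. By \eqref{eq:J}, for all words $u,v$,
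\begin{align*}
J(u\,xy\,v)&=J(u)\;g_u(xz)\;g_ug_xg_y(J(v)),\\
J(u\,zt\,v)&=J(u)\;g_u(zx)\;g_ug_zg_t(J(v)).
\end{align*}
By (2), these words differ only by the exchange of the two letters following $J(u)$.

(3)$\Rightarrow$(1). The flip satisfies the braid relation, and $J$ is bijective.
\end{proof}

\noindent\textbf{Example.} Let $X=\{x_0,x_1,x_2\}$ and $S(x_ix_j)=x_{j+1}x_{i-1}$, with indices modulo $3$. The non-trivial relations are $x_i^2=x_{i+1}x_{i-1}$, and $J$ sends their two sides to $x_ix_{i+1}$ and $x_{i+1}x_i$.

\section{Garside monoids and their groups of fractions}
In a monoid, we write $a\preceq c$ if $a$ is a \textbf{left divisor} of $c$, that is, if $c=ab$ for some $b$. A least upper bound for $\preceq$ is a \textbf{right lcm}, and a greatest lower bound is a \textbf{left gcd}. Right divisors, left lcms and right gcds are the mirror notions. An \textbf{atom} is an element other than $1$ that is not a product of two elements other than $1$. A monoid is \textbf{atomic} if it is generated by atoms and each element has a bound on the lengths of its decompositions into atoms.

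\begin{defn}[\cite{deh02}]
A \textbf{Garside element} is an element whose left divisors and right divisors form the same finite generating set. A \textbf{Garside monoid} is an atomic, left and right cancellative monoid that has a Garside element and in which every two elements have left and right lcms and gcds. A \textbf{Garside group} is the group of fractions of a Garside monoid.
\end{defn}

All relations in this paper have two sides of length $2$. Hence every element of our monoids has a well-defined length, the letters are distinct and are the atoms, and the monoids are atomic.

Ore's theorem \cite[\S1.10]{cp} states that a cancellative monoid $M$ in which any two elements have a common right multiple embeds in a group $H=\{ab^{-1}: a,b\in M\}$, its \textbf{group of fractions}. We recall a standard complement.

\begin{lem}\label{lem:ore}
If such a monoid is $M=\Mon\langle X\mid R\rangle$, then $H$ is isomorphic to $G=\Gp\langle X\mid R\rangle$.
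\end{lem}
\begin{proof}
Write $\bar a$ for the image in $G$ of $a\in M$. An equality $bd=ce$ in $M$ gives $\bar b^{-1}\bar c=\bar d\,\bar e^{-1}$. So the elements $\bar a\,\bar b^{-1}$ form a subgroup, which contains $X$ and hence equals $G$. The natural surjection $G\to H$ sends $\bar a\,\bar b^{-1}$ to $1$ only if $a=b$, so it is injective.
\end{proof}

\section{The structure group of a solution is Garside}
In this section $(X,S)$ is a solution and $M$ is its structure monoid. We prove part (i) of Theorem A in the following form.

\begin{thm}\label{thm:direct}
The monoid $M$ is Garside, the right lcm of $X$ is a Garside element, and the structure group is the group of fractions of $M$.
\end{thm}

For a word $w$, let $\pi(w)\in\N^X$ record how many times each letter occurs in $J(w)$, where $\N=\{0,1,2,\dots\}$. Two words are equal in $M$ exactly when they are connected by the maps $S^{i,i+1}$. By Lemma \ref{lem:J}(3), this happens exactly when their images under the bijection $J$ are rearrangements of each other. Thus $\pi$ induces a \emph{bijection} $M\to\N^X$. By Lemma \ref{lem:J}(2), the permutation $g_a$ is well defined for $a\in M$, and \eqref{eq:J} becomes
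\begin{equation}\label{eq:pi}
\pi(ab)=\pi(a)+g_a\pi(b),
\end{equation}
where $g_a$ acts on $\N^X$ by permuting the coordinates. We order $\N^X$ coordinatewise.

\subsection{$M$ is cancellative and has lcms and gcds}
\begin{prop}\label{prop:lattice}
We have $a\preceq c$ if and only if $\pi(a)\leq\pi(c)$. The monoid $M$ is cancellative and has lcms and gcds on both sides.
\end{prop}
\begin{proof}
By \eqref{eq:pi}, the equation $ab=c$ is equivalent to $g_a\pi(b)=\pi(c)-\pi(a)$. It is therefore satisfied by exactly one $b$ if $\pi(a)\leq\pi(c)$, and by none otherwise. This proves the first claim and left cancellation. Right lcms and left gcds are given by maxima and minima in $\N^X$.

For the other side, consider $S'=\alpha S\alpha$, that is, $S'(xy)=f_x(y)g_y(x)$. It is non-degenerate and involutive. It is braided because reading words of length $3$ backwards conjugates $S^{12},S^{23}$ to $S'^{23},S'^{12}$. Its relations are those of $S$ read backwards, so its structure monoid is the opposite of $M$. It remains to apply the first paragraph to $S'$.
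\end{proof}

\subsection{The right lcm of $X$ is a Garside element}
\begin{proof}[Proof of Theorem \ref{thm:direct}]
Let $\Delta=\pi^{-1}(1,\dots,1)$. The letters correspond under $\pi$ to the unit vectors, so $\Delta$ is their right lcm by Proposition \ref{prop:lattice}. Its left divisors are the $2^n$ elements $a$ with $\pi(a)\in\{0,1\}^X$, and they include $X$.

If $\Delta=ab$, then $g_a\pi(b)\in\{0,1\}^X$ by \eqref{eq:pi}, so $\pi(b)\in\{0,1\}^X$. Hence every right divisor of $\Delta$ is a left divisor. By cancellation, a factorization $\Delta=ab$ is determined by either factor, so $\Delta$ has as many right divisors as left divisors. The two finite sets therefore coincide, and $\Delta$ is a Garside element. Proposition \ref{prop:lattice} and Lemma \ref{lem:ore} give the remaining assertions.
\end{proof}

\noindent\textbf{Example (continued).} Since $J(x_i^3)=x_ix_{i+1}x_{i+2}$, we have $\Delta=x_0^3=x_1^3=x_2^3$. Its eight divisors are $1$, the $x_i$, the $x_i^2$ and $\Delta$.

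\section{The converse: from quadratic Garside presentations to solutions}
Let $M=\Mon\langle X\mid R\rangle$ satisfy conditions (a)--(c) of Theorem A. Let $S:X^2\to X^2$ exchange the two sides of each relation and fix all other words. By (b) and (c), $S$ is a well-defined involution, and the non-trivial relations $xy=S(xy)$ are those of $R$. So the structure group of $(X,S)$ is $\Gp\langle X\mid R\rangle$, and part (ii) of Theorem A is contained in the following result.

\begin{thm}\label{thm:converse}
If $M$ is cancellative and any two letters have a right lcm and a left lcm, then $(X,S)$ is a solution.
\end{thm}

We assume these hypotheses in the next two subsections.

\subsection{$S$ is non-degenerate}
\begin{lem}\label{lem:nondeg}
If $xy=zt$ is a relation of $R$, then $x\neq z$, $y\neq t$, and $xy$ is the right lcm of $x$ and $z$. Moreover, $(X,S)$ is non-degenerate.
\end{lem}
\begin{proof}
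By (c), the words $xy$ and $zt$ are different, so cancellation gives $x\neq z$ and $y\neq t$. The right lcm of $x$ and $z$ has length at least $2$ and divides $xy$, so it equals $xy$.

The only words representing this element are $xy$ and $zt$. Thus a relation is determined by the pair $\{x,z\}$ of its first letters. By (a), each of the $n(n-1)/2$ pairs of distinct letters then comes from exactly one relation.

Fix $x$. It follows that every $z\neq x$ is a value of $g_x$, and that exactly $n-1$ words beginning with $x$ occur in $R$. The remaining word $xy$ is fixed by $S$, so $x=g_x(y)$ is a value too. Hence $g_x$ is a permutation. The mirror argument, with last letters and left lcms, shows that every $f_y$ is a permutation.
\end{proof}

\subsection{$S$ is braided}
The map $J$ is now defined. For $a\in M$, let $D(a)$ be the set of letters that are left divisors of $a$.

\begin{lem}\label{lem:D}
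If the word $w$ represents $a$, then $D(a)$ is the set of letters occurring in $J(w)$.
\end{lem}
\begin{proof}
Let $b\in M$, let $x\neq z$ be letters, and put $y=g_x^{-1}(z)$. By Lemma \ref{lem:nondeg}, $xy$ is the right lcm of $x$ and $z$. Hence
\[
z\preceq xb\iff xy\preceq xb\iff y\preceq b.
\]
This says that $D(xb)=\{x\}\cup g_x(D(b))$. Since $J(xv)=x\,g_x(J(v))$ and $D(1)=\emptyset$, the lemma follows by induction on the length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemmas \ref{lem:nondeg} and \ref{lem:J}, it suffices to show that $g_xg_y=g_zg_t$ for every relation $xy=zt$ of $R$. For each letter $c$ we have $xyc=ztc$ in $M$, so Lemma \ref{lem:D} gives
\[
\{x,\,z,\,g_xg_y(c)\}=\{z,\,x,\,g_zg_t(c)\}.
\]
Hence the permutation $g_zg_t(g_xg_y)^{-1}$ fixes every letter other than $x$ and $z$. If it is not the identity, it sends $z$ to $x$, so some letter $c$ satisfies
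\[
g_xg_y(c)=z=g_x(y)\qquad\text{and}\qquad g_zg_t(c)=x=g_z(t).
\]
Then $g_y(c)=y$ and $g_t(c)=t$. The two sides of a relation begin with different letters, so neither $yc$ nor $tc$ occurs in $R$. Thus $S$ fixes both words, and $f_c(y)=c=f_c(t)$. This is impossible, because $f_c$ is injective and $y\neq t$.
\end{proof}

\subsection{The correspondence is one-to-one}
Regard a relation as an unordered pair of words. For a solution $(X,S)$, let $R_S$ be the set of two-element orbits of $S$ on $X^2$. It satisfies (b) and (c). It also satisfies (a), because $J$ conjugates $S$ to the flip. By Theorems \ref{thm:direct} and \ref{thm:converse}, the map $S\mapsto R_S$ is a bijection from the solutions on $X$ onto the presentations of Garside monoids on $X$ that satisfy (a)--(c). Its inverse is the construction at the beginning of this section.

Both constructions commute with renaming the letters. So isomorphism classes of solutions correspond bijectively to such presentations up to renaming, which is the relation called t-isomorphism in \cite{ch08}.

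\begin{rem}
By construction, $S(xx)=xx$ if and only if $xx$ does not occur in $R$. Hence the square-free solutions correspond to the presentations in which no square occurs.
\end{rem}

\begin{thebibliography}{20}
\bibitem{ch08} F.~Chouraqui, ``Set-theoretical'' solutions of the quantum Yang-Baxter equation and a class of Garside groups, arXiv:0811.4064 (2008).
\bibitem{ch10} F.~Chouraqui, Garside groups and Yang-Baxter equation, Comm. Algebra 38 (2010), 4441--4460.
\bibitem{cp} A.~H.~Clifford, G.~B.~Preston, The algebraic theory of semigroups, Vol.~I, Math. Surveys 7, Amer. Math. Soc., Providence, 1961.
\bibitem{deh02} P.~Dehornoy, Groupes de Garside, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 267--306.
\bibitem{deh15} P.~Dehornoy, Set-theoretic solutions of the Yang-Baxter equation, RC-calculus, and Garside germs, Adv. Math. 282 (2015), 93--127.
\bibitem{foundations} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer, J.~Michel, Foundations of Garside theory, EMS Tracts in Math. 22, 2015.
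\bibitem{drinfeld} V.~G.~Drinfeld, On some unsolved problems in quantum group theory, Lecture Notes in Math. 1510 (1992), 1--8.
\bibitem{ess} P.~Etingof, T.~Schedler, A.~Soloviev, Set-theoretical solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999), 169--209.
\bibitem{feing} E.~Feingesicht, Dehornoy's class and Sylows for set-theoretical solutions of the Yang-Baxter equation, arXiv:2302.02652 (2023).
\bibitem{gateva} T.~Gateva-Ivanova, Garside structures on monoids with quadratic square-free relations, Algebr. Represent. Theory 14 (2011), 779--802.
\bibitem{gv} T.~Gateva-Ivanova, M.~Van den Bergh, Semigroups of $I$-type, J. Algebra 206 (1998), 97--112.
\bibitem{jo} E.~Jespers, J.~Okni\'nski, Monoids and groups of $I$-type, Algebr. Represent. Theory 8 (2005), 709--729.
\bibitem{lv} V.~Lebed, L.~Vendramin, Homology of left non-degenerate set-theoretic solutions to the Yang-Baxter equation, Adv. Math. 304 (2017), 1219--1261.
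\bibitem{rump05} W.~Rump, A decomposition theorem for square-free unitary solutions of the quantum Yang-Baxter equation, Adv. Math. 193 (2005), 40--55.
\bibitem{rump15} W.~Rump, Right $l$-groups, geometric Garside groups, and solutions of the quantum Yang-Baxter equation, J. Algebra 439 (2015), 470--510.
\end{thebibliography}
\end{document}
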